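# Closed-form REML for experiments: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which variance-component models have restricted maximum likelihood (REML) estimates in closed form, as functions of the matrix of sums of squares and products. The design is arbitrary, the components are nonnegative, and a closed form may use arithmetic, square roots and comparisons. One exists if and only if the cone of variance matrices of the error contrasts is a direct sum of cones of two explicit kinds. The estimate is then piecewise linear. On the way we prove that the maximum likelihood degree of every linear covariance model is odd. For structure-balanced experiments, the criterion can be read from the decomposition table.

*AMS subject classifications.* Primary 62J10; secondary 62K99, 62R01.

*Key words and phrases.* Decomposition table, Jordan algebra, maximum likelihood degree, multitiered experiments, REML, structure balance, variance components.

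## 1. Introduction

This paper identifies the experiments whose variance components can be estimated by REML [12] without iteration. Brien and Bailey [4, Section 7.4] asked for conditions under which multitiered experiments have closed forms for these estimates and for the estimated generalized least squares (EGLS) estimates of the fixed effects. We treat the REML question for all variance-component models, with no assumption of balance, and then return to decomposition tables.

Let the response be normal, with expectation in a known subspace and variance matrix $\sum_i\theta_iV_i$. The $V_i$ are known positive semidefinite matrices and the $\theta_i$ are nonnegative. This covers the usual mixed models with independent random factors. It also covers the randomization-based models of [3], where the $V_i$ are idempotents from several tiers and may be linearly dependent.

REML uses a basis of $n$ error contrasts. Their variance matrix $\Sigma=\sum_i\theta_iA_i$ ranges over a polyhedral cone $\Theta$, which we assume contains a positive definite matrix. Let $S$ be the matrix of mean squares and products of these contrasts over independent replicates of the experiment. The REML estimate minimizes
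$$\ell_S(\Sigma)=\log\det\Sigma+\operatorname{tr}(S\Sigma^{-1})$$
over the positive definite members of $\Theta$.

**Definition 1.** A *formula* on an open set is a finite sequence of arithmetic operations and square roots, applied to the coordinates and to real constants, whose divisors are nonzero and whose radicands are positive on that set. The cone $\Theta$ has *closed-form REML* if every nonempty open set of positive definite matrices $S$ has a nonempty open subset on which a formula gives a minimizer.

Any rule that chooses among finitely many formulae by comparisons qualifies.

Definition 1 lets $S$ be a general positive definite matrix, as it is with $n$ or more replicates. It applies equally to a single response vector whenever, in some basis,
$$A_i=\bigoplus_\alpha B_{i\alpha}\otimes I_{d_\alpha}\quad\text{for all }i,\qquad\text{with }B_{i\alpha}\text{ of order }s_\alpha\le d_\alpha. \tag{1.1}$$
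Indeed, $\ell_S$ then depends on $S$ only through its $s_\alpha\times s_\alpha$ partial traces $S_\alpha$. One response gives $S_\alpha=Z_\alpha Z_\alpha'$, where $Z_\alpha$ is an $s_\alpha\times d_\alpha$ matrix of contrasts. A formula in the $S_\alpha$ is a formula in the $Z_\alpha$. For the converse, put $Z_\alpha=C_\alpha O_\alpha$, where $C_\alpha$ is the Cholesky factor of $S_\alpha$ and $O_\alpha$ is a fixed matrix with orthonormal rows. Condition (1.1) always holds if the $A_i$ commute.

When the constraints $\theta_i\ge0$ are ignored, the estimate is *linear* in $S$ precisely when the $A_i$ span a quadratic subspace, or Jordan algebra: see Seely [13], Szatrowski [15] and Jensen [11]. Thompson [16] solved the constrained problem when the expected mean squares form a tree, and also for the comparison of two instruments. These results leave open whether other models have nonlinear closed forms.

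The algebraic degree of the likelihood equations has been studied for one-way, balanced two-way and two-component models [5, 9, 10], for diagonal models [7], and numerically for many others [14]. Gaussian models of degree one correspond to the solutions of a differential equation [1], but those solutions have not been classified.

Section 2 shows that the degree is always odd, so that square roots are of no help. Section 3 draws geometric consequences from degree one. These lead to the classification in Section 4, which shows that Thompson's two examples are the prototypes of all closed forms. Section 5 deals with structure-balanced experiments and EGLS. The results are summarized in Section 6, and Section 7 discusses higher radicals and the questions that remain open.

All matrices in the spaces below are real and symmetric, and $L^\perp$ refers to the trace inner product. A subspace or cone is *regular* if it contains a positive definite matrix. The faces of $\Theta$ include $\Theta$ itself. The problem is invariant under congruences $\Sigma\mapsto G\Sigma G'$, so any one positive definite member may be taken to be $I$. The *compression* of a matrix to a subspace is its restriction as a quadratic form.

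## 2. The degree of the likelihood equations

Let $L$ be a regular subspace. The gradient of $\ell_S$ is $\Sigma^{-1}-\Sigma^{-1}S\Sigma^{-1}$, so $\Sigma$ is stationary in $L$ if and only if
$$S=\Sigma-\Sigma N\Sigma\quad\text{for some }N\text{ in }L^\perp. \tag{2.1}$$
The complex solutions $(\Sigma,S)$ with $\Sigma$ invertible are parametrized by $(\Sigma,N)$. Hence they form an irreducible variety $\mathcal X$ of dimension $n(n+1)/2$. The *degree* $d(L)$ is the number of solutions for general $S$. It is also the degree of the function field of $\mathcal X$ over $\mathbb C(S)$.

**Theorem 2.1.** *For every regular subspace $L$, the degree $d(L)$ is odd.*

*Proof.* Let $k=\dim L$. Take a general positive definite $S$, and write $S=YY'$ with $Y$ real and invertible. Put
$$U=\{[\Sigma]\in\mathbb P(L_{\mathbb C}):\det\Sigma\ne0,\ \operatorname{tr}(S\Sigma^{-1})\ne0\}.$$

We use Theorem 1.3(1) of Di Rocco, Gustafsson and Schaffler [6]. It states that if an irreducible projective variety $X$ of concentration matrices is smooth away from $\det=0$, then its maximum likelihood degree is $(-1)^{\dim X}$ times the Euler characteristic $\chi$ of the complement in $X$ of $\det=0$ and a general hyperplane. Inversion is an isomorphism on invertible matrices, so this gives $d(L)=(-1)^{k-1}\chi(U)$.

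Let $\mathbb A$ be the affine space of complex $n\times n$ matrices $Z$ with $\operatorname{tr}(Y'Z)=1$. Put
$$\mathcal N=\{Z\in\mathbb A:\operatorname{tr}(Z'BZ)=0\text{ for all }B\text{ in }L\}.$$
We compute in two ways the Euler characteristic of
$$\mathcal I=\{([\Sigma],Z)\in\mathbb P(L_{\mathbb C})\times\mathbb A:\operatorname{tr}(Z'\Sigma Z)=0\}.$$
The fibre over $Z$ is $\mathbb P^{k-1}$ if $Z\in\mathcal N$, and $\mathbb P^{k-2}$ otherwise. Thus $\chi(\mathcal I)=k-1+\chi(\mathcal N)$.

The fibre over $[\Sigma]$ is the zero set of $g(Z)=\operatorname{tr}(Z'\Sigma Z)$. In suitable affine coordinates, $g$ is either $z_1^2+\dots+z_\rho^2+z_{\rho+1}$ or $z_1^2+\dots+z_\rho^2+c$. Its zero set has Euler characteristic $1$, except in the second case with $c\ne0$, when it is $1-(-1)^\rho$.

The exception occurs exactly when $g$ has a critical point with nonzero value. At a critical point $\Sigma Z=\mu Y$ for some scalar $\mu$, and then $g(Z)=\mu$. If $\mu\ne0$ then $\Sigma$ is invertible, $Z=\mu\Sigma^{-1}Y$ and $\mu\operatorname{tr}(S\Sigma^{-1})=1$. So the exception occurs exactly when $[\Sigma]\in U$. The critical point is then unique, which means that $\rho=n^2-1$.

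Therefore $\chi(\mathcal I)=k+(-1)^n\chi(U)$, and
$$d(L)=(-1)^{n+k}\{1-\chi(\mathcal N)\}.$$
Since $L$ contains a positive definite matrix, $\mathcal N$ has no real points. Complex conjugation acts freely on it, so $\chi(\mathcal N)$ is even. ∎

**Lemma 2.1.** *Let $F$ be a regular face of $\Theta$, with span $L$. There is an open ball of matrices $S$ on which the REML estimate is unique, is analytic in $S$, and lies in the relative interior of $F$. Its entries generate an extension of $\mathbb C(S)$ isomorphic to the function field of $\mathcal X$. In particular, if $\Theta$ has closed-form REML then $d(L)=1$.*

*Proof.* Let $\Sigma_0$ be in the relative interior of $F$. The function $\ell_{\Sigma_0}$ has its only minimum at $\Sigma_0$, where its Hessian is positive definite. Also, $\ell_S(\Sigma)$ tends to infinity as $\Sigma$ becomes singular or unbounded, locally uniformly in $S\succ0$. Hence $\Sigma_0$ has a convex neighbourhood on which, for all $S$ near $\Sigma_0$, the Hessian of $\ell_S$ is positive definite, and which contains every minimizer over $\Theta$.

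Choose $G$ such that $\operatorname{tr}(GA)$ is zero on $F$ and positive on $\Theta\setminus F$. For small $\varepsilon>0$, put $S_0=\Sigma_0-\varepsilon\Sigma_0G\Sigma_0$. The gradient of $\ell_{S_0}$ at $\Sigma_0$ is $\varepsilon G$.

For $S$ near $S_0$, the implicit function theorem gives a stationary point $\Sigma(S)$ in $L$ near $\Sigma_0$. The gradient there has positive inner product with each $A_i$ outside $F$. By convexity, $\Sigma(S)$ is the REML estimate. Its graph is Zariski dense in $\mathcal X$, because $\mathcal X$ is irreducible and has the dimension of the space of matrices $S$.

The values of a formula lie in a tower of quadratic extensions. So a closed form makes $d(L)$ a power of $2$, and Theorem 2.1 gives $d(L)=1$. ∎

**Definition 2.** A regular subspace $L$ is *unimodal* if, for every $S\succeq0$, each positive definite stationary point in $L$ minimizes $\ell_S$ over the positive definite members of $L$.

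It suffices to check this for $S\succ0$: replace $N$ in (2.1) by $tN$ and let $t$ increase to $1$.

**Lemma 2.2.** *If $d(L)=1$ then $L$ is unimodal.*

*Proof.* Consider the real solutions $(\Sigma,S)$ of (2.1) with both matrices positive definite. For a dense subset of them, $\Sigma$ is the only solution for that $S$. A minimizer exists and is stationary, so it is $\Sigma$. The remaining pairs follow by continuity. ∎

## 3. Unimodal subspaces

**Lemma 3.1.**

(a) *Let $L$ be unimodal, and let $K\ne0$ be the kernel of a positive semidefinite $\Sigma_0$ in $L$. Then (2.1) has no solution with $\Sigma\succ0$ in $L$, $S\succeq0$ and $SK=0$.*

(b) *A regular subspace that is a limit of unimodal subspaces of the same dimension is unimodal.*

(c) *With $L$ and $K$ as in (a), the compression $L_K$ of $L$ to $K$ is unimodal.*

*Proof.* (a) If $SK=0$ then $S\preceq c\Sigma_0$ for some $c$, so $\operatorname{tr}\{S(\Sigma_0+\varepsilon\Sigma)^{-1}\}\le cn$. Thus $\ell_S(\Sigma_0+\varepsilon\Sigma)\to-\infty$ as $\varepsilon\to0$, and $\ell_S$ has no minimizer.

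(b) Take a solution of (2.1) with $S\succ0$, and a competitor to $\Sigma$. Approximate $\Sigma$ and the competitor in the approximating subspaces, and $N$ in their orthogonal complements. The required inequality passes to the limit.

(c) Let $G_\varepsilon$ act as $1$ on $K$ and as $\varepsilon$ on $K^\perp$. Let $L_0$ be a limit point of $G_\varepsilon LG_\varepsilon$ as $\varepsilon\to0$. It contains $\Sigma_0$ and $L_K\oplus0$, and its compression to $K$ is $L_K$. It is unimodal by (b).

Regard $\Sigma_0$ as a matrix on $K^\perp$. If $\Sigma$ is stationary for $S$ in $L_K$, then $\Sigma\oplus\Sigma_0$ is stationary for $S\oplus\Sigma_0$ in $L_0$. Comparison with the matrices $\Sigma_1\oplus\Sigma_0$ shows that $\Sigma$ is a minimizer. ∎

**Definition 3.** A *wall* of $L$ is a nonzero subspace $K$ that is the kernel of a positive semidefinite member of $L$, and for which $L'=\{\Sigma\in L:\Sigma K=0\}$ is a hyperplane of $L$.

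If a cone of positive semidefinite matrices spans $L$, then each facet that is not regular gives a wall, namely the kernel of its relative interior points.

**Lemma 3.2.** *If $L$ is unimodal and has a wall $K$, then $L\setminus L'$ contains a positive semidefinite matrix of rank $\dim K$. If $I\in L$, this may be taken to be the projector onto $K$.*

*Proof.* Assume that $I\in L$. Then $L=\mathbb RI+L'$, so every member has the form $xI_K\oplus M$. Choose a positive semidefinite member $I_K\oplus M$ of least rank, and suppose that $M\ne0$.

No nonzero member of $L'$ has its image inside $\operatorname{Im}M$, because adding a suitable multiple of it would reduce the rank. By duality, there is a symmetric $N_1$ on $K^\perp$ which is orthogonal to $L'$ and has any prescribed compression to $\operatorname{Im}M$. Prescribe $-cI$, where $c=\dim K/\operatorname{tr}M$. Then $N=I_K\oplus N_1$ lies in $L^\perp$.

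Let $\Sigma_0$ in $L'$ be positive definite on $K^\perp$. For a unit vector $y$ in $K^\perp$, the quantity
$$y'\{(M+\varepsilon\Sigma_0)^{-1}-N_1\}y$$
increases as $\varepsilon$ decreases to $0$. It is positive if $y\in\operatorname{Im}M$, and it tends to infinity otherwise. By compactness, some $\varepsilon$ makes it positive for all $y$.

With $\Sigma=I_K\oplus(M+\varepsilon\Sigma_0)$, the matrix $S=\Sigma(\Sigma^{-1}-N)\Sigma$ is positive semidefinite and annihilates $K$. This contradicts Lemma 3.1(a). ∎

**Corollary 3.1.** *Suppose that $L$ is unimodal, that $I\in L$, and that the positive semidefinite members of $L$ form a polyhedral cone. Then $L$ is spanned by mutually orthogonal projectors.*

*Proof.* There are at least $\dim L$ facets. Each gives a wall whose projector is in $L$. On different walls $L$ acts by different scalar functions, so the walls are mutually orthogonal. ∎

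The cone in Corollary 3.1 is polyhedral whenever the members of $L$ commute. Given orthogonal projectors $E_i$ with sum $I$, we call their images *blocks* and write $A_{ij}$ for the corresponding submatrices of $A$.

**Lemma 3.3.** *Let $L$ be unimodal, with basis $E_1,E_2,A$, where $E_1$ and $E_2$ are complementary projectors. If $A_{12}\ne0$ then $A_{11}$ and $A_{22}$ are scalar.*

*Proof.* By symmetry, suppose that $A_{11}$ is not scalar. By Lemma 3.1(c) and Corollary 3.1, it has exactly two eigenspaces $W_a$ and $W_b$. Name them so that the part $C$ of $A_{12}$ in the rows of $W_a$ is nonzero. After subtracting a multiple of $E_1$ and rescaling $A$, we may assume that $A_{11}$ is $0$ on $W_a$ and $1$ on $W_b$.

Apply the congruence that multiplies $W_a$, $W_b$ and block $2$ by $\varepsilon^{-1}$, $1$ and $\varepsilon$. As $\varepsilon\to0$, the subspace tends to the set of matrices
$$\begin{pmatrix}xI&0&yC\\0&yI&0\\yC'&0&zI\end{pmatrix}.$$
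This is unimodal by Lemma 3.1(b), and $W_b$ is a wall of it. But every member with $y\ne0$ has rank greater than $\dim W_b$, contrary to Lemma 3.2. ∎

**Lemma 3.4.** *None of the following subspaces is unimodal:*

(a) *the matrices $B\otimes I$, where $B$ is $3\times3$ with equal off-diagonal entries;*

(b) *the matrices $\left\{\begin{pmatrix}a&t\\t&c\end{pmatrix}\otimes I_p\right\}\oplus\left\{\begin{pmatrix}b&t\\t&c\end{pmatrix}\otimes I_q\right\}$;*

(c) *the matrices $\begin{pmatrix}aI&sI+tO'\\sI+tO&cI\end{pmatrix}$, where $O$ is a fixed orthogonal matrix of order $m$ and $O+O'$ is not scalar.*

*Proof.* In each case we give $N$ in $L^\perp$ with $N\preceq I$, and a singular positive semidefinite $\Sigma_0$ in $L$ on whose kernel $N$ acts as the identity. Then $\Sigma=I$ and $S=I-N$ contradict Lemma 3.1(a).

(a) Omit the factor $I$, and write $J$ for the all-one matrix. Take
$$N=\frac12\begin{pmatrix}0&1&1\\1&0&-2\\1&-2&0\end{pmatrix},\qquad\Sigma_0=J+\operatorname{diag}(1,0,0).$$
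The eigenvalues of $N$ are $1$ and $(-1\pm\sqrt3)/2$. The first has eigenvector $(0,1,-1)'$, which spans the kernel of $\Sigma_0$.

(b) Assume that $p\le q$, and put $X=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Take $N=(X\otimes I_p)\oplus(-pq^{-1}X\otimes I_q)$. For $\Sigma_0$ take $a=c=1$, $b=2$ and $t=-1$. Its kernel is $(1,1)'\otimes\mathbb R^p$.

(c) Put $W=I+O$, so that $WW'=2I+O+O'$. Let $\mu$ be the largest eigenvalue of $WW'$, with eigenprojector $P$ of rank $p<m$. Take
$$N=I_2\otimes\Bigl\{P-\frac p{m-p}(I-P)\Bigr\},\qquad\Sigma_0=\begin{pmatrix}I&W'\\W&\mu I\end{pmatrix}.$$
The kernel of $\Sigma_0$ consists of the vectors $(-W'z,z)$ with $z$ in $\operatorname{Im}P$. These are fixed by $N$, since $O$ commutes with $P$. ∎

## 4. Models with a closed form

A regular subspace $L$ is *quadratic* if, for some positive definite $\Sigma$ in $L$, we have $A\Sigma^{-1}A\in L$ for all $A$ in $L$. With $\Sigma=I$, this says that $L$ is a Jordan algebra [13]. Such an $L$ contains $BAB$ and all polynomials in $B$, for $A$ and $B$ in $L$. Hence the defining condition holds for every positive definite $\Sigma$ in $L$.

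Still assuming that $I\in L$, we have $\Sigma L^\perp\Sigma=L^\perp$. So the only solution of (2.1) is the orthogonal projection of $S$ onto $L$. In particular, quadratic subspaces are unimodal.

**Definition 4.** A *ratio cone* is a regular cone
$$\Bigl\{\sum_i\sigma_iE_i:\ \sigma_i\ge0\text{ and }\sigma_i\ge c_{ij}\sigma_j\text{ for all }i,j\Bigr\},$$
where the $E_i$ are orthogonal projectors with sum $I$ and the $c_{ij}$ are nonnegative constants.

A *Clifford space* is the span of $I,\Gamma_1,\dots,\Gamma_q$, where $q\ge2$ and the symmetric matrices $\Gamma_i$ satisfy $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}I$. A *Clifford cone* is a regular polyhedral cone of positive semidefinite matrices in such a space.

The simplest Clifford space consists of the matrices $B\otimes I$ with $B$ symmetric of order $2$.

**Theorem 4.1.** *For a regular polyhedral cone $\Theta$ of positive semidefinite matrices, the following are equivalent.*

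(a) *$\Theta$ has closed-form REML.*

(b) *Every regular face of $\Theta$ spans a quadratic subspace.*

(c) *$\Theta$ is congruent to a block-diagonal direct sum of ratio cones and Clifford cones.*

(d) *There are finitely many linear maps such that, for every $S\succ0$, the REML estimate is unique and is the image of $S$ under one of them.*

*Proof.* **(a) implies (b).** By Lemmas 2.1 and 2.2, every regular face has a unimodal span. We show that this property implies (b), by induction on $\dim\Theta$ and for all $n$. So assume that every proper regular face has a quadratic span, but that the span $L$ of $\Theta$ is not quadratic.

*Step 1: $L$ has no wall.* Suppose that $K$ is a wall, and take $I$ in $L$. By Lemma 3.2, $L=\mathbb RE\oplus L'$, where $E$ projects onto $K$. Then $L'$ is a regular subspace on $K^\perp$ which is not quadratic.

The span of each regular facet contains $E$. Otherwise its compression to $K^\perp$ would be all of $L'$, and $L'$ would be quadratic. Any other facet either spans $L'$ or gives a wall orthogonal to $K$, and in the latter case its span contains $E$.

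Since $\Theta$ contains no line, it follows that $\Theta=\mathbb R_{\ge0}E\oplus\Theta'$, where $\Theta'$ spans $L'$. The regular faces of $\Theta'$ have unimodal spans by Lemma 3.1(c). By induction $L'$ is quadratic, which is a contradiction.

Consequently, *every facet of $\Theta$ is regular and has a quadratic span*.

*Step 2: a minimal regular face has codimension one or two.* Let $F_0$ be a minimal regular face, with span $D$, and take $I$ in its relative interior. The boundary of $F_0$ consists of singular matrices, so $F_0$ is the whole positive semidefinite cone of $D$. By Corollary 3.1, it is generated by orthogonal projectors $E_1,\dots,E_r$ with sum $I$.

The quadratic map $A\mapsto A^2$ modulo $L$ is nonzero on $L$. It vanishes on the span of each facet containing $F_0$. A nonzero quadratic form vanishes on at most two hyperplanes, so $F_0$ lies in at most two facets. Also $F_0\ne\Theta$, by Step 1. This proves the claim.

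We also note that
$$\text{no block is invariant under }L\text{ with a compression of dimension at most }2. \tag{4.1}$$
For suppose that block $i$ is such a block, with compression spanned by $I$ and $A_{ii}$. Let $K$ be the eigenspace of $A_{ii}$ for its largest eigenvalue $\mu$. Then $L$ acts on $K$ by scalars. For large $c$, the matrix $\mu E_i-A+c(I-E_i)$ is positive semidefinite with kernel $K$. So $K$ is a wall, contrary to Step 1.

*Step 3: codimension one is impossible.* Let $L=D+\mathbb RA$. By (4.1), each $i$ has some $j\ne i$ with $A_{ij}\ne0$. Apply Lemmas 3.1(c) and 3.3 to blocks $i$ and $j$. They show that $A_{ii}$ is scalar, so we may take $A_{ii}=0$ for all $i$.

Fix $i$. The $E_j$ with $j\ne i$ generate a face of codimension two. This lies in a facet other than $F_0$, with span $H$, say, and block $i$ is a wall of $H$. By Lemma 3.2, $H$ contains a matrix $\sum_j\sigma_jE_j+tA$ with the same rank as $E_i$ and with $\sigma_i>0$. Here $t\ne0$, because $H\ne D$.

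The Schur complement of block $i$ in this matrix vanishes. Thus, for distinct $i$, $j$ and $k$,
$$A_{ji}A_{ij}\text{ is scalar},\qquad A_{jk}=(t/\sigma_i)A_{ji}A_{ik}. \tag{4.2}$$
As $i$ was arbitrary, each nonzero $A_{ij}$ is a multiple of a square orthogonal matrix. If $r=2$ then $L$ is a Clifford space, which is quadratic.

If $r\ge3$, suppose that $A_{12}\ne0$. By (4.2), $A_{13}$ and $A_{23}$ are nonzero. Choose bases in blocks $1$ and $2$ that make them scalar. Then $A_{12}$ is scalar too, and rescaling the blocks makes the three scalars equal. The compression of $L$ to these three blocks is now the subspace in Lemma 3.4(a), contrary to Lemma 3.1(c).

*Step 4: codimension two is impossible.* Let the two facets through $F_0$ have spans $D+\mathbb RA$ and $D+\mathbb RB$, with $A$ and $B$ orthogonal to $D$.

The first span is quadratic, so it contains each $E_iAE_j+E_jAE_i$. These matrices are orthogonal to $D$, so they are multiples of $A$. Hence only one of them is nonzero. Since $A^2\in D+\mathbb RA$, there are two possibilities:

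- $A$ *splits* block $i$: it can be replaced by a projector onto a proper subspace of that block.
- $A$ *joins* blocks $i$ and $j$: it is zero except for $A_{ij}$ and $A_{ji}$, which are multiples of orthogonal matrices.

The same holds for $B$. As $L$ is not quadratic, $AB+BA\notin L$, so $A$ and $B$ involve a common block. By (4.1), each block is involved in at least one of them. This leaves four cases.

(i) Both split the only block. Then $L$ has basis $A$, $I-A$, $B$, with $A$ a projector. If $A$ and $B$ commute, Corollary 3.1 makes $L$ quadratic. Otherwise Lemma 3.3 gives $ABA=\alpha A$ and $(I-A)B(I-A)=\beta(I-A)$. Then $AB+BA=B+\alpha A-\beta(I-A)$ lies in $L$, which is also a contradiction.

(ii) One splits block $1$ and the other joins blocks $1$ and $2$. In suitable bases, $L$ is the subspace in Lemma 3.4(b).

(iii) Both join blocks $1$ and $2$. We may take $A_{21}=I$ and $B_{21}=O$, with $O$ orthogonal. Then $AB+BA=I_2\otimes(O+O')$, so $O+O'$ is not scalar. Thus $L$ is the subspace in Lemma 3.4(c).

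(iv) One joins blocks $1$ and $2$, and the other joins blocks $1$ and $3$. In suitable bases, $L$ consists of the matrices $M\otimes I$, where $M$ is $3\times3$ and $M_{23}=0$. For all $X$ in $L$ and positive definite $\Sigma$ in $L$,
$$E_1\Sigma^{-1}X+X\Sigma^{-1}E_1\in L.$$
Suppose that a quadratic hyperplane $H$ does not contain $E_1$. Expanding $(X+tE_1)\Sigma^{-1}(X+tE_1)$, with $X$ and $\Sigma$ in $H$, shows that $L$ is quadratic. So $E_1$ lies in the span of every facet. Then $\Theta$ contains the line $\mathbb RE_1$, which is impossible.

**(b) implies (c).** Take $I$ in the span $L$ of $\Theta$. We use the spectral and Peirce decompositions of Euclidean Jordan algebras [8, Chapters III and IV]. The algebra $L$ is a direct sum of simple ideals, which act on mutually orthogonal subspaces. By Lemma 3.2, a facet that is not regular has inequality $\sigma_i\ge0$, where $\sigma_i$ is the coordinate of a one-dimensional ideal.

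Now consider a facet containing a positive definite $\Sigma$. Congruence by $\Sigma^{-1/2}$ preserves each ideal, so assume that $\Sigma=I$. Write the inequality of the facet as $\operatorname{tr}(NA)\ge0$, with $N$ in $L$. Write $N=\sum_i\mu_ie_i$, where the $e_i$ are orthogonal primitive idempotents with sum $I$. Since $\operatorname{tr}N=0$, we may assume that $\mu_1>0>\mu_2$.

The quadratic form $A\mapsto\operatorname{tr}(NA^2)$ vanishes on the span of the facet, so it has rank at most two. Its eigenvalues are $\mu_i$ on $e_i$ and $(\mu_i+\mu_j)/2$ on the Peirce space $L_{ij}$. Hence $\mu_j=0$ and $L_{1j}=L_{2j}=0$ for $j>2$. Thus $N$ lies in the ideal $\mathbb Re_1+\mathbb Re_2+L_{12}$.

If $L_{12}=0$, the inequality is $\sigma_1\ge c\sigma_2$. Otherwise this ideal is simple of rank two, and so is a Clifford space. Each inequality therefore involves either only one-dimensional ideals or only one Clifford ideal. Every ideal is involved in some inequality, because $\Theta$ contains no line. This gives (c).

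**(c) implies (d).** The inverses of the positive definite members of $\Theta$ form a convex set. For a ratio cone, the constraints become $\sigma_j^{-1}\ge c_{ij}\sigma_i^{-1}$. For a Clifford cone, the inverse of $x_0I+\sum x_i\Gamma_i$ is a positive multiple of $x_0I-\sum x_i\Gamma_i$. Since $\ell_S$ is strictly convex in $\Sigma^{-1}$, the estimate is unique.

The estimate is stationary in the span of some regular face, so it remains to check that these spans are quadratic. For a ratio cone they are defined by equations $\sigma_i=c_{ij}\sigma_j$, and the claim is clear. In a Clifford space we may assume that the face contains $I$, and then each $A^2$ is a combination of $I$ and $A$.

**(d) implies (a).** The sets on which the several linear maps give the estimate are relatively closed, and they cover any given open set. One of them has an interior point there. ∎

For ordinary mixed models the criterion is very simple.

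**Corollary 4.2.** *Suppose that $\Theta$ is generated by linearly independent matrices $I,A_1,\dots,A_k$, and that there are degrees of freedom for pure error, in the sense that $\sum_iA_i$ is singular. Then $\Theta$ has closed-form REML if and only if the $A_i$ are multiples of projectors whose images are pairwise nested or orthogonal.*

*Proof.* The regular faces are generated by $I$ and any subset of the $A_i$. Evaluation on the common kernel shows that such a face has a quadratic span if and only if the span of the subset is closed under squaring.

For one matrix, this says that $A_i$ is a multiple of a projector. For two, it says that they span a two-dimensional Jordan algebra. This has a basis of orthogonal projectors $e_1$ and $e_2$, and its only other nonzero projector is $e_1+e_2$. So the condition is necessary. It is sufficient because it makes every such span closed under multiplication. ∎

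**Example 1 (Three crossed random factors).** In a balanced three-way layout with all effects random, the components for A#B and A#C give projectors whose images meet in the source A. They are neither nested nor orthogonal. Thus nonnegative REML has no closed form, although the unconstrained equations are solved by the analysis of variance.

## 5. Structure-balanced experiments

Let $\mathcal P$ be the structure on the observational units, and let the variance matrix be $\sum_P\xi_PP$ with each $\xi_P\ge0$. Let the expectation range over the sum of the images of the idempotents in a structure $\mathcal R$. As in [4], assume that $\mathcal R$ is structure balanced in relation to $\mathcal P$: that is, $RPR=\lambda_{PR}R$, and $R_1PR_2=0$ for distinct $R_1$ and $R_2$. For independent randomizations, Lemma 2.1 of [4] shows that $\mathcal R$ may be the union of the two randomized structures.

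Call a source $R$ *split* if $\lambda_{PR}\ne0$ for $s\ge2$ strata $P$. We assume that each split source has at least $s-1$ degrees of freedom. This gives (1.1), so that one response vector suffices.

The *confounding graph* has the strata as vertices, two being adjacent if they share a split source. A stratum *has a Residual* if $P\vdash\mathcal R\ne0$.

**Theorem 5.1.**

(a) *There is closed-form REML if and only if each connected component of the confounding graph, other than a single stratum, is one of the following:*

- (i) *a star in which only the centre may have a Residual, and in which the split sources in any one leaf have equal efficiency factors there;*
- (ii) *two strata without Residuals, whose split sources have exactly two different pairs of efficiency factors;*
- (iii) *three strata without Residuals, whose split sources all have the same triple of nonzero efficiency factors.*

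(b) *Suppose that every stratum containing part of a split source has a Residual. Then the EGLS estimate of the expectation has a closed form if and only if no source is split.*

*Proof.* The estimators $\hat\tau_P=\lambda_{PR}^{-1}RPy$ of a source $R$ from the response $y$ are independent, with variance $x_P=\xi_P/\lambda_{PR}$. The error contrasts consist of the Residuals and the differences between these estimators. For a source split over strata $1,\dots,s$, the differences have variance matrix
$$\{\operatorname{diag}(x_1,\dots,x_{s-1})+x_sJ\}\otimes I. \tag{5.1}$$
The Residuals and the different sources give independent diagonal blocks. Hence $\Theta$ is a direct sum over the components of the graph, and we may consider one component. Let $L$ be its span, and let $A_P$ be the generator for $\xi_P$.

(a) Suppose that there is a closed form. Then $L$ is quadratic, and so is its compression to each block (5.1). For $s\ge4$ this compression consists of the matrices with equal off-diagonal entries, which is not closed under squaring. Thus $s\le3$.

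Suppose that some source has $s=3$. Compression to its block identifies a simple ideal $\mathcal J$ of $L$ with the symmetric $2\times2$ matrices. Let $P$ be one of its three strata. By the decomposition into ideals in the proof of Theorem 4.1, the component of $A_P$ in $\mathcal J$ lies in $\Theta$. Its block (5.1) forces $\xi_P=1$, so it dominates $A_P$ and therefore equals $A_P$. Thus the three generators span $\mathcal J$.

Since $\mathcal J$ is simple, any other block involving one of these strata represents $\mathcal J$ faithfully. That block must come from a source split over the same three strata. The determinants $x_1x_2+x_1x_3+x_2x_3$ of the two blocks must be proportional as functions of the $\xi_P$. The efficiency factors sum to one, so they agree. This is case (iii).

Otherwise each block is scalar. Its variance is a linear form, either $\xi_P$, which we regard as a loop, or $x_P+x_{P'}$, which we regard as an edge. Identify proportional forms. Since $L$ is quadratic, the remaining forms are linearly independent. By Theorem 4.1(c), each facet inequality involves at most two of them. If there are $v$ strata, connectedness shows that there are $v-1$ or $v$ forms.

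If there are $v$ forms, the facets are given by $\xi_P\ge0$. To express $\xi_P$ by at most two forms, $P$ must have a loop, be adjacent to a vertex with a loop, or lie on a double edge. There is only one loop or cycle, so we have case (i) or (ii).

If there are $v-1$ forms, they make a tree without loops, and any $v-1$ of the $A_P$ are linearly independent. Along a path $P_1P_2P_3P_4$, an alternating combination of the three forms equals $a\xi_{P_1}+b\xi_{P_4}$ with $a,b>0$. This would define a facet involving three forms. So there is no such path, and the tree is a star.

Conversely, a star without a Residual gives an orthant. A star with a Residual gives the constraints $\sigma_{\rm leaf}\ge c_{\rm leaf}\,\sigma_{\rm centre}\ge0$. Case (ii) gives a two-dimensional ratio cone, and case (iii) gives a Clifford cone.

(b) If no source is split, EGLS is ordinary least squares. Otherwise take a component with at least two strata, and data for which the REML estimate is interior, as in Lemma 2.1.

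The EGLS estimate for a split source is the weighted mean of the $\hat\tau_P$, with weights proportional to $x_P^{-1}$. For general data the $\hat\tau_P$ are affinely independent. So a formula for EGLS gives formulae for the weights, and hence for all ratios of the $\xi_P$ in the component. The likelihood equation in the direction of $\Sigma$ then gives the scale rationally. By Lemma 2.1, Theorem 2.1 and Lemma 2.2, $L$ is unimodal.

The Residual of $P$ is a wall of $L$. By Lemma 3.2, some member of $L$ has $\xi_P>0$ and vanishes on all other blocks. The other Residuals force the other components to be zero. But then (5.1) is nonzero for a split source in $P$, which is a contradiction. ∎

For example, symmetric balanced incomplete-block designs and square lattices come under case (i). A balanced incomplete-block design with more blocks than treatments has a Residual in both strata, so neither REML nor EGLS has a closed form.

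If a randomized tier also contributes random effects, Theorem 4.1 can be applied directly.

**Example 2 (A superimposed experiment).** In Example 1 of [4], five virus treatments are superimposed on ten cherry rootstocks in three blocks. Suppose that Viruses are fixed and that Rootstocks are random, with component $\eta$. Table 1 gives the decomposition.

*Table 1. Decomposition table for Example 2, omitting the Mean*

| trees tier | rootstocks tier | treatments tier | eff. | d.f. | variance |
|---|---|---|---|---|---|
| Blocks | | | | 2 | $\xi_{\rm B}$ |
| Trees[Blocks] | Rootstocks | Viruses | 1/6 | 4 | $\xi+\eta$ |
| | | Residual | | 5 | $\xi+\eta$ |
| | Residual | Viruses | 5/6 | 4 | $\xi$ |
| | | Residual | | 14 | $\xi$ |

The normalized difference between the two estimators for Viruses has variance $\xi+5\eta/6$. This form is linearly dependent on $\xi$ and $\xi+\eta$, and proportional to neither. Hence there is no closed form.

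Now use seven rootstocks and seven viruses in a $3\times7$ Youden square. There is no Residual for Rootstocks. Within blocks there remain two mean squares $M_1$ and $M_2$, each on six degrees of freedom, with expectations $\xi$ and $\xi+7\eta/9$. This is a ratio cone. If $M_2\ge M_1$ then $\hat\xi=M_1$ and $\hat\eta=9(M_2-M_1)/7$. Otherwise $\hat\xi=(M_1+M_2)/2$ and $\hat\eta=0$.

## 6. Summary

The cone of variance matrices of the error contrasts can be examined one direct summand at a time.

**Ratio cones.** The data reduce to independent mean squares $M_i$ on $d_i$ degrees of freedom. The active constraints tie them into groups, in each of which $\sigma_i=c_i\tau$. The estimate of $\tau$ is the pooled value $\sum(d_iM_i/c_i)/\sum d_i$. Thompson's trees are of this type.

**Clifford cones.** Sums of products are needed as well as sums of squares, but the estimate on each face is still linear in them. Thompson's two-instrument model is of this type, as is case (iii) of Theorem 5.1.

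**All other cones.** On some open set of data, the estimate has odd algebraic degree at least three. No rule built from arithmetic, square roots and comparisons gives it.

## 7. Discussion

### 7.1. Higher radicals

Cube roots give further formulae, for instance for the first design in Example 2. However, one component with four distinct eigenvalues already rules out radicals of every order. The degree below is known [5, 7, 9]; we add the Galois group.

**Theorem 7.1.** *Let $L$ be spanned by $I$ and a matrix with $r\ge3$ distinct eigenvalues. Its likelihood equations have as Galois group the symmetric group of degree $2r-3$. Hence, if $r\ge4$ and a face of $\Theta$ spans $L$, the REML estimate cannot be expressed by radicals.*

*Proof.* Let the eigenvalues be $\mu_j$, with multiplicities $m_j$. Let $s_j$ be the trace of $S$ on the $j$th eigenspace, and put $\sigma_j=a+b\mu_j$. The equations are
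$$\sum_j(1,\mu_j)\,m_j/\sigma_j=\sum_j(1,\mu_j)\,s_j/\sigma_j^2.$$
The left side is never zero, since its inner product with $(a,b)$ is $n$. For general $s_j$ the right side is never zero either. Eliminating the scale, which is then determined rationally, leaves $\sum_js_j\psi_j(a,b)=0$, where
$$\psi_j=\Bigl(\prod_{i\ne j}\sigma_i^2\Bigr)\sum_{i\ne j}\frac{m_i(\mu_i-\mu_j)}{\sigma_i}$$
is a form of degree $2r-3$.

Where $\sigma_j=0$, the form $\psi_j$ is nonzero and each other $\psi_i$ has a simple zero. Elsewhere at most one $\psi_j$ vanishes, since two would force the left side above to be zero. Thus $[\psi_1:\dots:\psi_r]$ has no base points on $\mathbb P^1$, and a coordinate point has a single reduced preimage. The map is therefore birational onto a curve of degree $2r-3$.

The solutions form a general hyperplane section of this curve. For an irreducible complex curve, the monodromy group of such a section is the full symmetric group [2, Chapter III, Section 1]. This is the Galois group, and it is not solvable when $r\ge4$. The last assertion follows from Lemma 2.1. ∎

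### 7.2. Unconstrained components

The constraints on the components are essential to Theorem 4.1. The subspace in case (iv) of Step 4 has a rational, nonlinear estimate, obtained by regressing the first variable on the other two. Step 4 shows that no polyhedral cone spanning this subspace keeps a closed form.

Without constraints, Theorem 2.1 still shows that a formula with square roots exists only if a rational one does. Section 3 then gives necessary conditions. We have not classified the subspaces of degree one.

### 7.3. Further work

Three other questions remain open. The first is to list all the models that become solvable when cube roots are allowed. The second is to characterize closed-form EGLS beyond Theorem 5.1(b). The third concerns a single response vector when (1.1) fails. The conditions in Theorem 4.1 are then still sufficient, but their necessity has been proved only for rules that also cover replicates of the experiment.
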